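\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Note}{\noindent\textit{Note.}\hspace{0.5em}}

\title{Goldstone Modes, Type III$_1$ Factors\\ and the Embezzlement of Entanglement}
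\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a broken continuous symmetry whose fluctuations obey the
usual Goldstone bounds forces the von Neumann algebra of a lattice
region to be a factor of type III$_1$, unless the region or its
complement is sparse. This applies to the N\'eel states of Heisenberg
and easy-plane antiferromagnets in two or more dimensions. We also
prove that, when these models are ordered, their finite volume ground
states form a universal embezzling family.

MSC-class: 82B10, 82B20, 46L36, 81P42.

keywords: type III$_1$ factor, embezzlement, Heisenberg
antiferromagnet, infrared bound
\end{abstract}

\section{Introduction}

Van Luijk, Stottmeister and Wilming \cite{crit} recently showed that
the two halves of a critical free fermion chain are entangled in the
strongest possible way. Any entangled state can be extracted from the
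ground state by local unitary operations, with no communication and
with an arbitrarily small disturbance of the chain. This is the
embezzlement of van Dam and Hayden \cite{vDH}. Given Haag duality,
every pure state of a sector has this property if and only if the
algebra of each half is a factor of type III$_1$; see \cite{long}. It
is asked in \cite[Section~3]{crit} whether the same happens for other
gapless, translation invariant, local Hamiltonians. The suggested
answer is that the algebra of a half-space is of type III$_1$ whenever
there is a conformal scaling limit, and interacting systems are
singled out for further study.

The lattice ground states for which the type has been determined are
mostly explicit. They include the XX chain \cite{matsui,KMSW}, free
fermions \cite{crit}, commuting projector models \cite{ogata,JNPW} and
products of entangled pairs \cite{large}. Gapped chains give type~I;
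see \cite{large} for a survey. We know of no earlier result for a
gapless interacting model such as the Heisenberg antiferromagnet in
dimension $d\geq 2$.

In this paper we answer the question for phases with a broken
continuous symmetry and linear Goldstone modes. Our assumptions
concern only one and two point functions, and we verify them for the
Heisenberg and easy-plane antiferromagnets. The conclusion is not
confined to half-spaces. The algebra of $\Lam\subseteq\Z^d$ is of type
III$_1$ unless $\Lam$ or its complement is sparse, in a sense that
already excludes a hyperplane. In particular this holds when $\Lam$ is
a sublattice, for which the simplest free fermion chain gives type
II$_1$ \cite[Section~3]{crit}.

The mechanism is that the Goldstone field, summed over a piece of the
boundary of $\Lam$, has a variance of larger order than the area of
the piece, while its jump across the boundary does not. For a flat
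boundary the ratio is logarithmic. The same logarithm occurs in the
entanglement spectrum predicted from effective field theory by
Metlitski and Grover \cite{MG}. We do not need to approximate the
state by a Gaussian one.

Sections~\ref{vN} and \ref{emb} contain two abstract criteria. The
first detects type III$_1$. The second bounds the error of
embezzlement from a finite system by the fluctuations of a few
observables. After some potential theory in Section~\ref{pot}, we
prove our general result, Theorem~\ref{general}, in
Section~\ref{gold}. Section~\ref{infra} establishes infrared bounds
for all periodic ground states of the antiferromagnets.
Theorems~\ref{neel} and \ref{torus} then treat their infinite and
finite volume ground states respectively. Both need long range order.
We derive this for all $d\geq 2$ and all spins $S$ except
$(d,S)=(2,\frac12)$. For the Heisenberg model the remaining case is
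supplied by the recent preprints \cite{boot,hub}.

We do not treat critical points without long range order, nor do we
prove Haag duality for the infinite system. The finite volume results
of \cite{crit,large} are deduced from embezzlement in infinite volume,
which is obtained there from that duality. Ours are proved directly,
and Theorem~\ref{torus} holds although the limit of the finite volume
states is not pure.

\section{Some von Neumann algebra theory\label{vN}}

We fix $d\geq 2$ and attach a copy of a fixed matrix algebra to each
site of $\Z^d$. We write $\cA_\Lam$ for the $C^\ast$-algebra generated
by the sites in $\Lam$ and put $\cA=\cA_{\Z^d}$. An element is local
if it lies in $\cA_\Lam$ for some finite $\Lam$. If $\phi$ is a state
with GNS representation $\pi$ and cyclic vector $\Omega$, we put
\[
\|a\|_\phi=\|\pi(a)\Omega\|,\qquad \cM_\Lam(\phi)=\pi(\cA_\Lam)'',
\]
and usually omit $\pi$. The centre of $\cM_\Lam(\phi)$ commutes with
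all of $\cA$, so $\cM_\Lam(\phi)$ is a factor whenever $\phi$ is a
factor state. A sequence $a_n\in\cA$, bounded or not, is
\emph{asymptotically central} if $\|[a_n,b]\|\to 0$ for every local
$b$. If the $a_n$ are self-adjoint then $\rme^{ita_n}$ inherits this
property. The use of such sequences to identify types goes back to
\cite{powers,araki}.

We will use the standard form of a von Neumann algebra $\cM$ on a
Hilbert space $\cK$, with conjugation $J$ and positive cone $\cK_+$;
see \cite{standard}. We write $\xi a=Ja^\ast J\xi$ and
\[
\delta_\xi(a)=\|a\xi-\xi a\|.
\]
If $\xi\in\cK_+$ then $\delta_\xi(a^\ast)=\delta_\xi(a)$, and
$\delta_\xi(uv)\leq\delta_\xi(u)+\delta_\xi(v)$ for unitary $u,\,v$.

\begin{lemma}\label{gap}
Let $\cM$ be a factor with separable predual that is not of type
{\rm III}$_1$. Then there exist a unit vector $\xi\in\cK_+$ and
$\kappa<\infty$ such that
\[
|\la (ab-ba)\xi,\xi\ra|\leq\kappa\,\delta_\xi(a)\,\delta_\xi(b)
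\]
for all $a,\,b\in\cM$.
\end{lemma}

\begin{proof}
There is a projection $p\neq 0$ and a faithful normal state on $p\cM p$
whose modular operator $\Delta$ has $1$ as an isolated point of its
spectrum. If $\cM$ is semifinite we take the trace on a finite corner.
Otherwise Connes' discrete decomposition
\cite[Th\'eor\`emes 4.4.1 and 5.3.1]{connes} expresses $\cM$ as
$\cN\rtimes_\vartheta\Z$, where $\cN$ has a faithful normal semifinite
trace $\tau$ with $\tau\circ\vartheta\leq c\tau$ and $c<1$. The dual
weight has $\cN$ in its centralizer, and the spectrum of its modular
operator meets $(c,1/c)$ only at $1$. We restrict it to $p\cM p$,
where $p\in\cN$ and $0<\tau(p)<\infty$, and normalize.

Let $\xi=p\xi p\in\cK_+$ represent this state and put $b_0=pbp$,
$q=1-p$. Then $\xi b_0=\Delta^{1/2}b_0\xi$. The spaces $p\cK p$,
$q\cK p$ and $p\cK q$ are orthogonal, so
\[
\delta_\xi(b)^2=\|(1-\Delta^{1/2})b_0\xi\|^2+\|qb\xi\|^2+\|\xi bq\|^2.
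\]
Moreover
\begin{align*}
\la (ab-ba)\xi,\xi\ra&=\la b\xi,a^\ast\xi\ra-\la\xi b,\xi a^\ast\ra\\
&=\la b_0\xi,a_0^\ast\xi\ra-\la\Delta^{1/2}b_0\xi,\Delta^{1/2}a_0^\ast\xi\ra\\
&\qquad+\la qb\xi,qa^\ast\xi\ra-\la\xi bq,\xi a^\ast q\ra .
\end{align*}
There exists $\kappa\geq 1$ such that $|1-s|\leq\kappa(1-s^{1/2})^2$
for all $s$ in the spectrum of $\Delta$. The spectral theorem and the
Schwarz inequality bound the last expression by
$\kappa\,\delta_\xi(b)\,\delta_\xi(a^\ast)$.
\end{proof}

The next lemma allows us to estimate $\delta_\xi$ without knowing
$\xi$.

\begin{lemma}\label{transfer}
Let $\phi$ be a factor state, let $\cM=\cM_\Lam(\phi)$ and let
$\xi\in\cK$ be a unit vector. Let $u_n\in\cA_\Lam$ and
$u_n'\in\cA_{\Lam^c}$ be unitary, with $u_n$ asymptotically central.
Then $\la u_n\xi,\xi\ra-\phi(u_n)\to 0$ and
\[
\limsup_{n\to\infty}\delta_\xi(u_n)\leq
\sqrt2\,\limsup_{n\to\infty}\|u_nu_n'-1\|_\phi .
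\]
\end{lemma}

\begin{proof}
Every weak limit point of $u_n$ is central in $\cM$ and hence a
scalar. This proves the first statement. Every weak limit point of the
operators $\eta\mapsto u_n\eta u_n^\ast$ on $\cK$ commutes with $\cM$
and with $J\cM J=\cM'$, so it is also a scalar. Therefore
$\delta_\xi(u_n)^2-\delta_{\eta}(u_n)^2\to 0$, where $\eta\in\cK_+$
represents the state $\la\,\cdot\,\Omega,\Omega\ra$ of $\cM$.

Raggio's inequality \cite{raggio} states that if unit vectors
$\Phi_1,\,\Phi_2$ in some representation induce the same states on
$\cM$ as $\eta_1,\,\eta_2\in\cK_+$, then
$|\la\Phi_1,\Phi_2\ra|^2\leq\la\eta_1,\eta_2\ra$. Since $u_n'$
commutes with $\cM$ it yields
\[
\la u_n\eta u_n^\ast,\eta\ra\geq|\phi(u_nu_n')|^2\geq
1-\|u_nu_n'-1\|_\phi^2 .
\]
Hence $\delta_\eta(u_n)^2\leq 2\|u_nu_n'-1\|_\phi^2$.
\end{proof}

\begin{theorem}\label{criterion}
Let $\phi$ be a factor state. Let $X_n,\,Y_n\in\cA_\Lam$ and
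$X_n',\,Y_n'\in\cA_{\Lam^c}$ be self-adjoint, with $X_n$ and $Y_n$
asymptotically central, and put $Z_n=i[X_n,Y_n]$. Suppose that there
are positive constants $c,\,C$ such that
\[
\|X_n\|_\phi\leq C,\quad \|Y_n+Y_n'\|_\phi\leq C,\quad
\|Z_n\|\leq C,\quad |\phi(Z_n)|\geq c
\]
for all $n$, and that
\[
\|X_n+X_n'\|_\phi\to 0,\qquad \|[Y_n,Z_n]\|\to 0 .
\]
Then $\cM_\Lam(\phi)$ is a factor of type {\rm III}$_1$.
\end{theorem}

\begin{proof}
Put $t=c/(6C^2)$, let $0<s\leq 1$, and define $u_n=\rme^{itX_n}$ and
$v_n=\rme^{isY_n}$. Taylor's theorem implies that
$\|v_n^\ast X_nv_n-X_n-sZ_n\|\to 0$. By Duhamel's formula
\[
\phi(v_n^\ast u_nv_n-u_n)=its\int_0^1
\phi\big(\rme^{irt(X_n+sZ_n)}Z_n\rme^{i(1-r)tX_n}\big)\,\rmd r+o(1).
\]
We have $\|\rme^{ia}-1\|_\phi\leq\|a\|_\phi$ for self-adjoint $a$, so
the integrand differs from $\phi(Z_n)$ by at most $3C^2t=c/2$. Hence
\begin{equation}
\liminf_{n\to\infty}|\phi(v_n^\ast u_nv_n-u_n)|\geq cts/2.\label{lower}
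\end{equation}

Suppose that the factor is not of type III$_1$ and let $\xi,\,\kappa$
be as in Lemma~\ref{gap}. Applying Lemma~\ref{transfer} with the
unitaries $\rme^{itX_n'}$ and $\rme^{isY_n'}$, we obtain
$\delta_\xi(u_n)\to 0$ and $\limsup\delta_\xi(v_n)\leq\sqrt2\,Cs$. We
put $a=v_n^\ast$ and $b=u_nv_n$ in Lemma~\ref{gap} and use the first
statement of Lemma~\ref{transfer} to conclude that
\[
\limsup_{n\to\infty}|\phi(v_n^\ast u_nv_n-u_n)|\leq 2\kappa C^2s^2 .
\]
This contradicts (\ref{lower}) if $s$ is small enough.
\end{proof}

\Note The factor is hyperfinite, so it is determined up to
isomorphism by Haagerup's uniqueness theorem \cite{unique}.

\section{Embezzling families\label{emb}}

Let $\Psi$ be a unit vector in a finite-dimensional space
$\cH_A\otimes\cH_B$ and let $\psi$ be a unit vector in
$\C^n\otimes\C^n$. Fix a unit product vector
$\psi_0\in\C^n\otimes\C^n$ and put
\[
\err(\Psi,\psi)=\min_{u,v}\|(u\otimes v)(\Psi\otimes\psi_0)-\Psi\otimes\psi\|,
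\]
where $u$ and $v$ are unitary operators on $\cH_A\otimes\C^n$ and
$\cH_B\otimes\C^n$. A sequence $\Psi_L$ is a \emph{universal
embezzling family} if $\err(\Psi_L,\psi)\to 0$ for every $n$ and
$\psi$. If $\psi$ has Schmidt coefficients $\mu_k>0$, its entanglement
entropy is $\Ent(\psi)=-\sum_k\mu_k^2\log\mu_k^2$.

Let $s_i$ be the Schmidt coefficients of $\Psi$, so that
$\sum_is_i^2=1$. We call a real function $\Gamma\in C^2[0,\infty)$
admissible if $\Gamma(0)=\Gamma'(0)=0$ and $|\Gamma''|\leq 1$, and
define
\[
\eps(\Psi)=\sup\Big\{\Big|\sum_i\big(s_i\Gamma'(s_i)-2\Gamma(s_i)\big)\Big|:
\Gamma\mbox{ is admissible}\Big\}.
\]
The connection between embezzlement and dilation invariance of the
Schmidt spectrum is due to \cite{long}. The following quantitative
form is convenient for us.

\begin{lemma}\label{dilate}
For all $\Psi$ and $\psi$ we have
$\err(\Psi,\psi)^4\leq 32\,\eps(\Psi)\Ent(\psi)$.
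\end{lemma}

\begin{proof}
Given an admissible $\Gamma$ put $f(\mu)=\mu^{-2}\sum_i\Gamma(\mu s_i)$.
The function $s\mapsto\mu^{-2}\Gamma(\mu s)$ is also admissible, so
$|\mu f'(\mu)|\leq\eps(\Psi)$. Let $t_j$ denote the Schmidt
coefficients $\mu_ks_i$ of $\Psi\otimes\psi$. Then
\[
\Big|\sum_j\Gamma(t_j)-\sum_i\Gamma(s_i)\Big|\leq
\sum_k\mu_k^2|f(\mu_k)-f(1)|\leq\eta,
\]
where $\eta=\eps(\Psi)\Ent(\psi)/2$. If $U_s(r)=\sum_i(s_i-r)_+$ then
$\sum_i\Gamma(s_i)=\int_0^\infty\Gamma''U_s\,\rmd r$. Therefore
$\int_0^\infty|U_s-U_t|\,\rmd r\leq\eta$.

Let $N_s(r)$ be the number of $i$ with $s_i>r$. Given $\delta>0$, the
function
\[
M_s(r)=\frac{U_s(r)-U_s((1+\delta)r)}{\delta r}
\]
lies between $N_s((1+\delta)r)$ and $N_s(r)$. Since
$\int_0^\infty 2rN_s\,\rmd r=1$ we deduce that
$\int_0^\infty 2r|N_s-M_s|\,\rmd r\leq 2\delta$, and similarly for
$t$. Also $\int_0^\infty 2r|M_s-M_t|\,\rmd r\leq 4\eta/\delta$. We
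arrange both sequences in decreasing order, adding zeros as needed,
and choose $u,\,v$ to match the Schmidt bases. This gives
\[
\err(\Psi,\psi)^2\leq\sum_i|s_i^2-t_i^2|
=\int_0^\infty 2r|N_s-N_t|\,\rmd r\leq 4\delta+4\eta/\delta .
\]
The infimum of the right hand side is $8\eta^{1/2}$.
\end{proof}

Suppose that $X_j,\,Y_j$ are finitely many self-adjoint observables of
the first party, that $X_j',\,Y_j'$ are self-adjoint observables of
the second, and that $t\in\R$. Given a state $\phi$ we define
$T=\sum_jX_j(Y_j+Y_j')$ and
\begin{equation}\label{abz}
\begin{gathered}
\alpha^2=\sum_j\|X_j+X_j'\|_\phi^2,\qquad
\beta^2=\sum_j\|Y_j+Y_j'\|_\phi^2,\\
\zeta=\|T-t-i/2\|_\phi+\|T^\ast-t+i/2\|_\phi .
\end{gathered}
\end{equation}
Note that $T-T^\ast=\sum_j[X_j,Y_j]$ belongs to the first party.

\begin{theorem}\label{certificate}
If $\phi$ is the vector state defined by $\Psi$ then
$\eps(\Psi)\leq 6\alpha\beta+3\zeta$.
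\end{theorem}

\begin{proof}
We may assume that $\dim\cH_A=\dim\cH_B$, extending operators by zero
if necessary. Using Schmidt bases we identify $\cH_A\otimes\cH_B$ with
a space of matrices under the Hilbert-Schmidt norm, and $\Psi$ with
$s={\rm diag}(s_i)$. The two parties act by left and right
multiplication. Let $\Xi_j$ and $\Theta_j$ be the matrices of
$(X_j+X_j')\Psi$ and $(Y_j+Y_j')\Psi$.

We fix $j$ and omit it. We have $\Theta=Ys+sW$ and
$\Theta^\ast=sY+Ws$, where $W$ is the transpose of $Y'$. Eliminating
$W$ yields
\begin{equation}
(s_k^2-s_l^2)Y_{lk}=s_k\Theta_{lk}-s_l(\Theta^\ast)_{lk}.\label{elim}
\end{equation}
The same identity for $X$ and convexity imply that
\begin{equation}
\sum_{k,l}(s_k-s_l)^2|X_{lk}|^2\leq
\sum_{s_k+s_l>0}\frac{s_k|\Xi_{lk}|^2+s_l|\Xi_{kl}|^2}{s_k+s_l}
\leq 2\|\Xi\|^2 .\label{skew}
\end{equation}

Let $\Gamma$ be admissible and put $g=\Gamma'$. If $s_k\neq s_l$ we
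define
\[
r_{kl}=\frac{2(\Gamma(s_k)-\Gamma(s_l))}{s_k^2-s_l^2}
=\frac{2g(y)}{s_k+s_l},
\]
where $y$ lies between $s_k$ and $s_l$. If $s_k=s_l$ we put
$r_{kl}=g(s_k)/s_k$, or $r_{kl}=0$ if $s_k=0$. In the first case
\[
g(s_k)-r_{kl}s_k=g(s_k)-g(y)+g(y)\frac{s_l-s_k}{s_k+s_l}
\]
and $|g(y)|\leq y$. In all cases, therefore,
$|g(s_k)-r_{kl}s_k|\leq 2|s_k-s_l|$. By (\ref{elim})
\begin{multline*}
2i\operatorname{Im}\tr(g(s)X\Theta)-2\tr(\Gamma(s)[X,Y])\\
=\sum_{k,l}X_{kl}\big\{(g(s_k)-r_{kl}s_k)\Theta_{lk}
-(g(s_l)-r_{kl}s_l)(\Theta^\ast)_{lk}\big\}.
\end{multline*}
By (\ref{skew}) this has modulus at most
$4\sqrt2\,\|\Xi\|\,\|\Theta\|$. Summing over $j$ we obtain
\[
\big|2i\operatorname{Im}\la T\Psi,g(s)\ra-2\tr(\Gamma(s)(T-T^\ast))\big|
\leq 6\alpha\beta .
\]
Since $\|g(s)\|\leq 1$, the first term differs from
$i\sum_ks_kg(s_k)$ by at most $2\zeta$. The second equals
$2\la(T-T^\ast)\Psi,\Gamma(s)/s\ra$, where $\Gamma(0)/0=0$ and
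$\|\Gamma(s)/s\|\leq 1/2$. It therefore differs from
$2i\sum_k\Gamma(s_k)$ by at most $\zeta$.
\end{proof}

If $\phi$ is any state on $\cA$, we let $B(\phi,\Lam)$ denote the
infimum of $6\alpha\beta+3\zeta$ over all choices in (\ref{abz}) with
$X_j,\,Y_j\in\cA_\Lam$ and $X_j',\,Y_j'\in\cA_{\Lam^c}$. Now let
$\Psi_L$ be unit vectors for the spins in a sequence of finite sets
that increase to $\Z^d$, and let the first party hold the sites in
$A_L$. We say that $(\Psi_L,A_L)$ converges to $(\phi,\Lam)$ if
$\la a\Psi_L,\Psi_L\ra\to\phi(a)$ for all local $a$ and
$1_{A_L}\to 1_\Lam$ pointwise.

\begin{corollary}\label{limit}
If $(\Psi_L,A_L)$ converges to $(\phi,\Lam)$ and $B(\phi,\Lam)=0$,
then $\eps(\Psi_L)\to 0$, and $\Psi_L$ is a universal embezzling
family.
\end{corollary}

\begin{proof}
By norm continuity the infimum may be taken over local observables.
For fixed local observables the values of $\alpha,\,\beta,\,\zeta$ in
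$\Psi_L$ converge to their values in $\phi$. We now apply
Theorem~\ref{certificate} and Lemma~\ref{dilate}.
\end{proof}

\section{Some potential theory\label{pot}}

All functions on $\Z^d$ will be real. Integrals over $k$ are taken
over $[-\pi,\pi]^d$, and $\rmd k$ has total mass $1$. We write $c,\,C$
for positive constants that may change from line to line, and
$a\asymp b$ if $ca\leq b\leq Ca$. If $v\in l^1(\Z^d)$ has Fourier
series $\hat v$ we put
\[
\|v\|_\pm^2=\int|k|^{\pm1}|\hat v(k)|^2\,\rmd k .
\]
Both norms are continuous on $l^1$ because $d\geq 2$. For a finite set
$F$ we put $V(F)=\|1_F\|_-^2$. Since
$|1-\rme^{ik\cdot e}|^2\leq C|k|$, we have
\begin{equation}
\|1_F-1_{F+e}\|_-^2\leq C|F|\label{jump}
\end{equation}
for every unit vector $e\in\Z^d$.

\begin{lemma}\label{test}
If $|u|\leq v\in l^1$ then $\|u\|_-\leq C\|v\|_-$ and
\begin{equation}
\|v\|_-^2\asymp\sum_{x,y}v(x)v(y)(1+|x-y|)^{1-d}.\label{riesz}
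\end{equation}
Given $0<k_0\leq 1$ and a non-empty finite set $F$, there exists
$0\leq h\in l^1$ such that $\hat h(k)=0$ for $|k|>k_0$ and
\[
\sum_{x\in F}h(x)=V(F),\qquad \|h\|_+^2\leq CV(F),\qquad
\|h\|_\infty\leq C|F|^{1/2}.
\]
The function $h$ has all the reflection symmetries of $F$, and the
probability distribution $w=1_Fh/V(F)$ satisfies
$\|w\|_-^2\leq C|F|/V(F)$. The constants depend only on $d$ and $k_0$.
\end{lemma}

\begin{proof}
Let $\chi=\chi_0\ast\chi_0$, where $\chi_0\geq 0$ is a non-zero,
smooth, radial function supported in $\{|k|\leq k_0/2\}$. The inverse
Fourier transform $p$ of $\chi$ is a non-negative radial Schwartz
function with $p(0)>0$. Put
\[
G_n(x)=\sum_{j=0}^n2^{j(1-d)}p(2^{-j}x),\qquad
\hat G_n(k)=\sum_{j=0}^n2^j\chi(2^jk).
\]
Both sequences increase with $n$, and summing geometric series gives
\[
G_\infty(x)\asymp(1+|x|)^{1-d},\qquad 1+\hat G_\infty(k)\asymp|k|^{-1}.
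\]
Hence $\|u\|_-^2\asymp\|u\|_2^2+\lim_n\la G_n\ast u,u\ra$ for all
$u\in l^1$, and the first two statements follow.

We now choose $n$ so large that $\la G_n\ast1_F,1_F\ra\asymp V(F)$,
and let $h$ be the multiple of $G_n\ast 1_F$ whose sum over $F$ is
$V(F)$. The bound on $\|h\|_+$ follows from
$\hat G_n(k)\leq C|k|^{-1}$. Also
\[
h(x)\leq C\sum_{y\in F}(1+|x-y|)^{1-d}\leq C|F|^{1/d}\leq C|F|^{1/2}.
\]
Finally $\|w\|_-\leq C\|h\|_\infty\|1_F\|_-/V(F)$.
\end{proof}

We call a set \emph{sparse} if there is a constant $K$ such that
$V(F)\leq K|F|$ for all of its finite subsets $F$. Subsets, translates
and finite unions of sparse sets are sparse. By (\ref{riesz}) a sparse
set has $O(\ell^{d-1})$ points in each cube of side $\ell$, and a
coordinate hyperplane is not sparse. A line in $\Z^3$ is sparse.

A \emph{boundary piece} of $\Lam$ is a non-empty finite set
$F\subseteq\Lam$ such that $F+e\subseteq\Lam^c$ for some unit vector
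$e\in\Z^d$. A cube $Q$ is \emph{balanced} if
$1/4\leq|\Lam\cap Q|/|Q|\leq 3/4$. We write $Q^\ast$ for the
concentric cube whose side is three times as long.

\begin{lemma}\label{cube}
For every $K$ there exists $\ell_0$ with the following property. If
$Q$ is a balanced cube of side $\ell\geq\ell_0$ then $Q^\ast$ contains
a boundary piece $F$ with $V(F)>K|F|$.
\end{lemma}

\begin{proof}
Put $F_e=\{x\in\Lam\cap Q^\ast:x+e\notin\Lam\}$ and suppose that
$V(F_e)\leq K|F_e|$ for all $2d$ unit vectors $e$. We will bound
$\ell$, allowing constants to depend on $K$. By (\ref{riesz}) we have
$V(F_e)\geq c|F_e|^2\ell^{1-d}$, so $|F_e|$ and $V(F_e)$ are at most
$C\ell^{d-1}$. Define
\[
u(x)=1_\Lam(x)\big(1-\ell^{-1}{\rm dist}_\infty(x,Q)\big)_+ .
\]
If $e_1,\ldots,e_d$ is the standard basis then
\[
|u(\cdot+e_j)-u|\leq 1_{F_{e_j}}+1_{F_{-e_j}-e_j}+\ell^{-1}1_{Q^\ast},
\]
and Lemma~\ref{test} implies that
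\begin{equation}
\|u\|_+^2\leq C\sum_j\|u(\cdot+e_j)-u\|_-^2\leq C\ell^{d-1}.\label{upper}
\end{equation}

Let $N(z)$ be the number of $x$ such that $x$ and $x+z$ both lie in
$Q$ and exactly one lies in $\Lam$. Then $N$ is even,
$N(z)\leq\sum_jN(z_je_j)$, and $N(re_j)$ is subadditive in $r\geq 0$.
Since $\sum_zN(z)\geq 3\ell^{2d}/8$, there exist $j$ and
$1\leq t\leq\ell$ such that $N(te_j)\geq c\ell^d$. For every integer
$r\geq 1$
\[
c\ell^d\leq N(te_j)\leq\frac{\ell}{r}N(re_j)+rN(e_j)
\leq\frac{\ell}{r}N(re_j)+Cr\ell^{d-1}.
\]
Therefore $N(re_j)\geq cr\ell^{d-1}$ for $r\leq c'\ell$, where $c'>0$.
The bound $\sum_{r\geq1}r^{-2}|\rme^{irk_j}-1|^2\leq C|k|$ now yields
\[
C\|u\|_+^2\geq\sum_{r\geq1}r^{-2}\|u(\cdot+re_j)-u\|_2^2
\geq\sum_{r\geq 1}r^{-2}N(re_j)\geq c\ell^{d-1}\log(c'\ell).
\]
Comparison with (\ref{upper}) completes the proof.
\end{proof}

\begin{lemma}\label{pieces}
If neither $\Lam$ nor $\Lam^c$ is sparse then there are boundary
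pieces $F_n$ with $V(F_n)/|F_n|\to\infty$. If both sets contain
arbitrarily large cubes then for every $K$ there is a set $F$ with
$V(F)>K|F|$, infinitely many translates of which are boundary pieces.
\end{lemma}

\begin{proof}
Given $K$ we take $\ell=\max(\ell_0,2)$. Moving a cube of side $\ell$
by one step changes the proportion of its points in $\Lam$ by at most
$1/2$.

Suppose that $V(F)\leq K|F|$ for all boundary pieces. Then the sets
$\{x\in\Lam:x+e\notin\Lam\}$ are sparse, and no cube of side $\ell$ is
balanced. Hence one of $\Lam,\,\Lam^c$ occupies less than a quarter of
every such cube. All of its points lie within a bounded distance of
the sets just mentioned, so it is sparse.

If both sets contain arbitrarily large cubes we can move a cube of
side $\ell$ from inside $\Lam$ to inside $\Lam^c$ while avoiding any
given bounded set, because $d\geq 2$. There are therefore balanced
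cubes arbitrarily far from the origin. The pieces provided by
Lemma~\ref{cube} have only finitely many shapes, and one of these
occurs infinitely often.
\end{proof}

\section{Goldstone states\label{gold}}

Given uniformly bounded observables $a_x$ and $g\in l^1$ we write
$a(g)=\sum_xg(x)a_x$.

\begin{description}
\item[Hypothesis 1] The state $\phi$ is a factor state. There are
uniformly bounded, self-adjoint $o_x,\,q_x\in\cA_{\{x\}}$ with
$\phi(o_x)=\phi(q_x)=0$, and positive constants $c,\,C$ and
$k_0\leq 1$, such that
\[
\phi(i[o_x,q_x])\geq c,\qquad \|o(g)\|_\phi\leq C\|g\|_-,\qquad
\|q(h)\|_\phi\leq C\|h\|_+
\]
for all $x\in\Z^d$ and all $g,\,h\in l^1$ with $\hat h(k)=0$ for
$|k|>k_0$.
\end{description}

One should think of $q$ as the density of the broken charge and of $o$
as the Goldstone field, each with its mean subtracted. The first
inequality says that the order parameter does not vanish. The others
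say that the static structure factors are $O(|k|^{-1})$ and $O(|k|)$,
as expected for a linear Goldstone mode \cite{PS}. No Hamiltonian is
involved, and $\phi$ need not be translation invariant.

\begin{theorem}\label{general}
Assume Hypothesis~1.

{\rm (a)} If neither $\Lam$ nor $\Lam^c$ is sparse then
$\cM_\Lam(\phi)$ is a factor of type {\rm III}$_1$.

{\rm (b)} If both sets contain arbitrarily large cubes and
$(\Psi_L,A_L)$ converges to $(\phi,\Lam)$, then $\Psi_L$ is a
universal embezzling family.
\end{theorem}

\begin{proof}
Let $F$ be a boundary piece with $F+e\subseteq\Lam^c$, put $V=V(F)$
and let $h,\,w$ be as in Lemma~\ref{test}. We define
\begin{equation}\label{XY}
\begin{aligned}
X&=V^{-1/2}o(1_F), & X'&=-V^{-1/2}o(1_{F+e}),\\
Y&=V^{-1/2}q(1_\Lam h), & Y'&=V^{-1/2}q(1_{\Lam^c}h).
\end{aligned}
\end{equation}
Then $\|X\|_\phi\leq C$ and $\|Y+Y'\|_\phi\leq C$, while
$\|X+X'\|_\phi^2\leq C|F|/V$ by (\ref{jump}). The operator
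\[
Z=i[X,Y]=\sum_xw(x)\,i[o_x,q_x]
\]
satisfies $\|Z\|\leq C$ and $\phi(Z)\geq c$. Each single site term of
$X$ or $Y$ has norm at most $C(|F|/V)^{1/2}$, and so does $[Y,Z]$.
Part (a) follows by applying Theorem~\ref{criterion} to the pieces
$F_n$ of Lemma~\ref{pieces}.

To prove (b) we fix $K$ and use the translates $F_j$ of the set $F$ in
Lemma~\ref{pieces}, with the corresponding translates of $h$. We
multiply $Y_j$ and $Y_j'$ by $-1/\phi(Z_j)$. Then
$T_j=X_j(Y_j+Y_j')$ is a bounded, asymptotically central sequence, and
$\phi(T_j)=t_j+i/2$ with $t_j$ real. Since $\phi$ is a factor state,
the pairs of vectors
\[
\big((T_j-t_j-i/2)\Omega,\ (T_j^\ast-t_j+i/2)\Omega\big)
\]
converge weakly to $0$. By Mazur's theorem some finite convex
combination of them, with weights $p_j$, has norm less than $1/K$. We
multiply the four observables with label $j$ by $p_j^{1/2}$ and put
$t=\sum_jp_jt_j$. This gives $\alpha\beta\leq CK^{-1/2}$ and
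$\zeta\leq 2/K$. Hence $B(\phi,\Lam)=0$, and Corollary~\ref{limit}
applies.
\end{proof}

\begin{example}
Symmetry breaking alone is not enough. The polarized ground states of
the Heisenberg ferromagnet are product states, and give type I for
every $\Lam$. They satisfy Hypothesis~1 except for the bound on
$q(h)$.

Some condition on $\Lam$ is also needed. Let $\phi$ be a periodic
factor state for spin $\frac12$ and let $\Lam$ consist of points of
the period lattice that diverge rapidly enough. By clustering, the
restriction of $\phi$ to $\cA_\Lam$ is within distance $1$ of an
infinite tensor power of one state on $M_2(\C)$. These two factor
states are then quasi-equivalent, so $\cM_\Lam(\phi)$ is of type I,
II$_1$ or III$_\mu$ with $\mu<1$; see \cite{powers,connes}.
\end{example}

\section{Infrared bounds\label{infra}}

We now consider spins of magnitude $S\geq\frac12$ with the Hamiltonian
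\[
H=\sum_{\la x,y\ra}\sum_{a=1}^3\lam_aS^a_xS^a_y,\qquad
\lam_1=\lam_2=1,\quad 0<\lam_3=\lam\leq 1,
\]
where the first sum is over nearest neighbour bonds. The case $\lam=1$
is the Heisenberg antiferromagnet. We call the index $a$
\emph{conserved} if $a=3$ or $\lam=1$. The staggered spins are
$n^a_x=(-1)^{x_1+\cdots+x_d}S^a_x$. By a \emph{ground state} we mean a
periodic state on $\cA$ that minimizes the mean energy per site. We
put $\gamma(k)=d^{-1}\sum_j\cos k_j$ and let $\cL$ be the lattice
Laplacian with symbol $2d(1-\gamma)$.

For even $L$ let $H_L$ be the Hamiltonian on the torus of side $L$,
which we identify with a box around the origin. We use three standard
facts. The first is that the lowest eigenvalue $E_L$ is simple
\cite[Chapter~2]{tasaki}; we denote a unit eigenvector by $\Psi_L$.
The second is reflection positivity \cite{DLS,FILS}. Let $x\mapsto x'$
be the reflection in a coordinate plane that bisects bonds, and let
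$\theta$ be the antilinear automorphism with
$\theta(S^a_x)=-S^a_{x'}$. Then
\begin{equation}
\la b\,\theta(b)\Psi_L,\Psi_L\ra\geq 0\label{RP}
\end{equation}
for all $b$ supported in one of the two halves of the torus. The third
is Gaussian domination \cite{DLS,KLS,KK}, which states that
\begin{equation}
H_L+W(f)\geq E_L,\qquad
W(f)=\lam_a\big\{-n^a(\cL f)+\tfrac12\la\cL f,f\ra\big\},\label{GD}
\end{equation}
for each $a$ and every real function $f$ on the torus.

Every limit point of the states $\Psi_L$ is translation invariant, and
its mean energy is a limit point of $E_L/L^d$. On the other hand, by
restricting a translation invariant ground state $\omega$ to the box,
we obtain $E_L\leq\omega(H_L)$. It follows that these limit points are
ground states and that
\begin{equation}
\omega(H_L)=E_L+o(L^d).\label{energy}
\end{equation}

The arguments of Kennedy, Lieb and Shastry \cite{KLS} and of Kubo and
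Kishi \cite{KK} concern $\Psi_L$. The next lemma makes them available
for all ground states; compare \cite[Section~23]{hub} for the square
lattice.

\begin{lemma}\label{variation}
Let $\omega$ be a translation invariant ground state, let $f$ have
finite support and put $O=n^a(\cL f)$. Then $\omega([O,[H,O]])\geq 0$
and
\[
4\lam_a\,\omega(O^2)^2\leq\la\cL f,f\ra\,\omega([O,[H,O]]).
\]
\end{lemma}

\begin{proof}
Let $A$ be local and self-adjoint. For small $\delta>0$ put
$A_1=\delta A$ and $A_0=(1-\delta^2A^2)^{1/2}$. Choose a cube of even
side $\ell$ that contains the supports of $A$ and $f$ at distance at
least $3$ from its complement. We tile a torus, whose side $L$ is a
multiple of $\ell$, by translates of this cube. Given a choice of
$\sigma_j\in\{0,1\}$ for each tile $j$, let $A_\sigma$ be the product
of the translates of the $A_{\sigma_j}$ and let $f_\sigma$ be the sum
of the translates of the $\sigma_jf$. Since $A_0^2+A_1^2=1$ and no
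bond meets two of the translated supports, (\ref{GD}) gives
\begin{align*}
0&\leq\sum_\sigma\omega\big(A_\sigma(H_L-E_L+W(f_\sigma))A_\sigma\big)\\
&=\omega(H_L)-E_L+(L/\ell)^d\,\omega\Big(\tfrac12\sum_{r=0}^1[A_r,[H,A_r]]
+A_1W(f)A_1\Big).
\end{align*}
By (\ref{energy}) the last expectation is non-negative. The term with
$r=0$ is $O(\delta^4)$, so letting $\delta\to 0$ we obtain
\[
\tfrac12\omega([A,[H,A]])+\omega(AW(f)A)\geq 0 .
\]
We put $A=1+sO$, replace $f$ by $tf$ and expand about $s=t=0$. The
linear term must vanish, and the quadratic term
\[
\tfrac12s^2\omega([O,[H,O]])-2st\lam_a\omega(O^2)
+\tfrac12t^2\lam_a\la\cL f,f\ra
\]
must be non-negative. This is the statement of the lemma.
\end{proof}

If $\omega$ is translation invariant we define even, positive measures
$\nu_a$ by
\[
\omega(n^a_xn^a_y)=\int\rme^{ik\cdot(x-y)}\,\nu_a(\rmd k).
\]
We put $P=\{1,2\}$ if $\lam<1$ and $P=\{1,2,3\}$ if $\lam=1$. The
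model is said to be \emph{ordered} if $\sum_{a\in P}\nu_a(\{0\})>0$
for every translation invariant ground state.

\begin{lemma}\label{IR}
For every translation invariant ground state, $\nu_a$ has a density
bounded by $C|k|^{-1}$ on $\{k\neq 0\}$. If $a$ is conserved then the
density is at most $C\{(1+\gamma)/(1-\gamma)\}^{1/2}$. The model is
ordered if $(d,S)\neq(2,\frac12)$, and also if $\lam\leq 1/10$.
\end{lemma}

\begin{proof}
We average $\omega$ over the symmetries of the cube, and over all spin
rotations if $\lam=1$ or those about the third axis if $\lam<1$. This
replaces $\sum_{a\in P}\nu_a$, and also $\nu_3$ if $\lam<1$, by its
average over a finite group. It is therefore enough to treat the
averaged state.

Put $\rho_a=\omega(n^a_xn^a_y)$ for neighbouring $x,\,y$. If
$\{a,b,c\}=\{1,2,3\}$, the commutation relations give
\begin{gather*}
\omega([n^a(g),[H,n^a(g)]])=2d\int|\hat g|^2D_a\,\rmd k,\\
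D_a=\lam_b\rho_b+\lam_c\rho_c+(\lam_b\rho_c+\lam_c\rho_b)\gamma .
\end{gather*}
Lemma~\ref{variation} implies that $D_a\geq 0$ and that
\[
\int|\hat g|^2\,\rmd\nu_a\leq\frac{1}{4\sqrt{\lam_a}}
\int|\hat g|^2\Big(tD_a+\frac{1}{t(1-\gamma)}\Big)\rmd k
\]
for all $t>0$ and all $g=\cL f$. The functions $|\hat f|^2$ are
uniformly dense among the even, non-negative, continuous periodic
functions. We thus have an inequality between measures on
$\{k\neq0\}$. Minimizing over rational $t$ bounds the density of
$\nu_a$ by
\[
\{D_a/(4\lam_a(1-\gamma))\}^{1/2}.
\]
If $a$ is conserved then $\lam_b=\lam_c$ and $D_a$ is a multiple of
$1+\gamma$. This proves the first two statements.

We have $\rho_1=\rho_2\geq\rho_3$. For $\lam<1$ the inequality holds
because a rotation through $\pi/2$ about the first axis cannot lower
the energy. Comparison with the N\'eel product state along that axis
gives $(2+\lam)\rho_1\geq S^2$. Moreover
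$D_1\leq(1+\lam)(1+\gamma)\rho_1$ where $\gamma\geq 0$. Therefore
\[
\rho_1=\int\gamma\,\rmd\nu_1\leq\nu_1(\{0\})
+\tfrac12\{(1+\lam)\rho_1\}^{1/2}I_d,\qquad
I_d=\int\gamma_+\Big(\frac{1+\gamma}{1-\gamma}\Big)^{1/2}\rmd k .
\]
It follows that $\nu_1(\{0\})>0$ if
$4S^2>(1+\lam)(2+\lam)I_d^2$. It is known that $I_2<0.65$ and
$I_3<0.36$; see \cite[Table~1]{BU}. The integrand is a convex function
of $\gamma$, and for $d>3$ one can write $\gamma$ as an average of
means of three cosines. Hence $I_d\leq I_3$ by Jensen's inequality.
The condition therefore holds in all the cases listed.
\end{proof}

\Note The model with $d=2$, $S=\frac12$ and $\lam=1$ is also ordered,
according to two recent preprints. Chadha et al.\ \cite{boot} prove
N\'eel order by a bootstrap method, and it is shown in
\cite[Section~23]{hub} that their theorem applies to every translation
invariant, energy minimizing state after it has been symmetrized. We
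rely on these papers only for that case.

\begin{lemma}\label{order}
Let $\omega$ be a ground state. There are self-adjoint operators
$m^1,m^2,m^3$ in the centre of $\pi(\cA)''$, which lie in
$\cM_\Sigma(\omega)$ for every set $\Sigma$ containing arbitrarily
large cubes, such that
\begin{equation}
\|(n^a(g)-\hat g(0)m^a)\Omega\|\leq C\|g\|_-\label{nbound}
\end{equation}
for all $g\in l^1$. If $a$ is conserved, $h\in l^1$ and $\hat h(k)=0$
for $|k|>1$, then
\begin{equation}
\|S^a(h)\|_\omega\leq C\|h\|_+ .\label{Sbound}
\end{equation}
If the model is ordered then $\sum_{a\in P}(m^a)^2$ has trivial kernel.
\end{lemma}

\begin{proof}
A periodic state is dominated by a multiple of the average of its
translates. Its GNS representation is thus a subrepresentation of that
of the average, and its cyclic vector is obtained by applying a
bounded operator in the commutant. We may therefore assume that
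$\omega$ is translation invariant.

Let $u_j$ be the uniform probability distributions on any cubes whose
sides tend to infinity. Then $\hat u_j\to 1_{\{0\}}$ boundedly, so
$n^a(u_j)\Omega$ converges to a limit that does not depend on the
cubes. The sequence $n^a(u_j)$ is bounded and asymptotically central,
so it converges strongly to a central operator $m^a$. This lies in
each of the algebras stated. Moreover
$\|m^a\Omega\|^2=\nu_a(\{0\})$ and
\[
\|(n^a(g)-\hat g(0)m^a)\Omega\|^2=\int_{k\neq0}|\hat g|^2\,\rmd\nu_a .
\]
Lemma~\ref{IR} now gives (\ref{nbound}). It also gives (\ref{Sbound}),
because passing from $n^a$ to $S^a$ shifts $k$ by $(\pi,\ldots,\pi)$
and changes the sign of $\gamma$.

Translations take $m^a$ to $\pm m^a$, so the projection $p$ onto the
kernel in question is central and translation invariant. If $p\neq 0$
then $p\Omega/\|p\Omega\|$ defines a translation invariant state. It
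occurs in a convex decomposition of $\omega$ into such states, so it
is a ground state. Its measures satisfy $\nu_a(\{0\})=0$ for all
$a\in P$, so the model is not ordered.
\end{proof}

\section{Applications to antiferromagnets\label{apps}}

A ground state need not be a factor state, so we consider its central
decomposition $\omega=\int\phi\,\sigma(\rmd\phi)$. In the component
$\phi$ the operators $m^a$ become numbers $m^a(\phi)$, which form its
staggered magnetization $m(\phi)\in\R^3$.

\begin{theorem}\label{neel}
Suppose that the model is ordered and that neither $\Lam$ nor $\Lam^c$
is sparse. If $\omega$ is any ground state then $\cM_\Lam(\phi)$ is
the hyperfinite factor of type {\rm III}$_1$ for almost every
component $\phi$ of $\omega$. In particular this holds for
$\phi=\omega$ if $\omega$ is pure.
\end{theorem}

\begin{proof}
For a boundary piece $F$, with $e,\,V,\,h,\,w$ as before, we define
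\begin{align*}
Q_F(\phi)=\sum_{a=1}^3\Big\{&V^{-1}\big\|n^a(1_F)-|F|m^a(\phi)\big\|_\phi^2
+|F|^{-1}\|n^a(1_F-1_{F+e})\|_\phi^2\\
&+V|F|^{-1}\|n^a(w)-m^a(\phi)\|_\phi^2\Big\}
+\sum_{a\ {\rm conserved}}V^{-1}\|S^a(h)\|_\phi^2 .
\end{align*}
Lemmas~\ref{test} and \ref{order} and (\ref{jump}) imply that
$\int Q_F\,\rmd\sigma\leq C$, where $C$ does not depend on $F$. Let
$F_j$ be the pieces of Lemma~\ref{pieces}. By Fatou's lemma, for
almost every $\phi$ there is a subsequence along which $Q_{F_j}(\phi)$
is bounded. For almost every $\phi$ we also have $m^a(\phi)\neq 0$ for
some $a\in P$.

We fix a factor state $\phi$ with both properties. There are unit
vectors $b,\,b'\in\R^3$ such that $(b'\times b)\cdot m(\phi)\neq 0$,
and such that $b$ is the third axis if $\lam<1$. We use (\ref{XY})
with
\[
o_x=b'\cdot(n_x-m(\phi)),\qquad q_x=b\cdot S_x .
\]
Along the subsequence $\|X\|_\phi$ and $\|Y+Y'\|_\phi$ are bounded and
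$\|X+X'\|_\phi\to 0$. Moreover $Z=-(b'\times b)\cdot n(w)$, so
$\phi(Z)$ converges to $-(b'\times b)\cdot m(\phi)$. The operator norm
estimates are those in the proof of Theorem~\ref{general}, and
Theorem~\ref{criterion} applies.
\end{proof}

We finally return to the ground states $\Psi_L$ on the tori. We say
that subsets $A_L$ of these tori have a \emph{flat face} if, after
applying a symmetry of each torus, their characteristic functions
converge pointwise to that of $\{x:x_1\leq 0\}$. One may take $A_L$ to
be half of the torus, or a cube whose side $r_L\leq L/2$ tends to
infinity.

\begin{theorem}\label{torus}
Suppose that the model is ordered and that the sets $A_L$ have a flat
face. Then the ground states $\Psi_L$, divided between $A_L$ and its
complement, form a universal embezzling family. More precisely there
are numbers $\eps_L\to 0$ such that
\[
\err(\Psi_L,\psi)^4\leq\eps_L\Ent(\psi)
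\]
for all $n$ and all unit vectors $\psi\in\C^n\otimes\C^n$.
\end{theorem}

\begin{proof}
Put $\Lam=\{x:x_1\leq0\}$. By Corollary~\ref{limit},
Lemma~\ref{dilate} and compactness, it is enough to prove that
$B(\omega,\Lam)=0$ for every limit point $\omega$ of the states
$\Psi_L$. We use reflection positivity in place of the clustering that
was available in Theorem~\ref{general}.

The operator $(m^1)^2+(m^2)^2$ has trivial kernel. If $\lam<1$ this is
part of Lemma~\ref{order}. If $\lam=1$ then $\omega$ is rotation
invariant. The distribution of $m$ is then rotation invariant and has
no atom at $0$, so it gives no mass to the third axis. Given $\eta>0$
we may therefore choose $s>0$ so that the bounded operators
$z^a=m^a\{s+(m^1)^2+(m^2)^2\}^{-1}$ satisfy
\[
\|(z^1m^1+z^2m^2-1)\Omega\|<\eta .
\]
We put $y^1=-z^2$ and $y^2=z^1$. Constants below may depend on $\eta$,
but not on the integers $r$ and $N$.

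Let $F=\{0\}\times\{1-r,\ldots,r\}^{d-1}$. By (\ref{riesz}) we have
$V=V(F)\geq c|F|\log r$. The set $F$ and the function $h$ of
Lemma~\ref{test} are invariant under $x_2\mapsto 1-x_2$. We set $h$
equal to zero outside a box that contains $F$ and has the same
symmetry. If the box is large enough we still have
$\|S^3(h)\|_\omega^2\leq CV$ by (\ref{Sbound}), and $w$ is unchanged.
Let $\ell$ be an even integer larger than the side of the box, and let
$F_j,\,h_j,\,w_j$ be the translates by $j\ell e_2$. For
$1\leq j\leq N$ and $a=1,\,2$ we define
\begin{align*}
X_{j,a}&=N^{-1/2}n^a(1_{F_j}), &
X'_{j,a}&=-N^{-1/2}n^a(1_{F_j+e_1}),\\
Y_{j,a}&=N^{-1/2}V^{-1}y^aS^3(1_\Lam h_j), &
Y'_{j,a}&=N^{-1/2}V^{-1}y^aS^3(1_{\Lam^c}h_j).
\end{align*}
We first evaluate (\ref{abz}) for these operators on the vector
$\Omega$. By (\ref{jump}) and (\ref{nbound}) we have
$\alpha^2\leq C|F|$. Also $\beta^2\leq C/V$, so
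\begin{equation}
\alpha\beta\leq C(\log r)^{-1/2}.\label{ab}
\end{equation}

Let $R^a_j$ be the self-adjoint part of $V^{-1}n^a(1_{F_j})S^3(h_j)$.
The commutation relations give
\[
T=\sum_{a=1}^2y^a\,\frac1N\sum_{j=1}^NR^a_j
+\frac{i}{2N}\sum_{j=1}^N\big(z^1n^1(w_j)+z^2n^2(w_j)\big),
\]
and $T^\ast$ is obtained by changing the sign of the second term. If
$j\neq l$, the plane $x_2=\frac12+(j+l)\ell/2$ bisects bonds and
separates the supports of $R^a_j$ and $R^a_l$. The associated map
$\theta$ takes $n^a(1_{F_j})$ to $n^a(1_{F_l})$ and $S^3(h_j)$ to
$-S^3(h_l)$. Hence $\theta(R^a_j)=-R^a_l$, and (\ref{RP}) implies that
$\omega(R^a_jR^a_l)\leq 0$. Therefore
\[
\Big\|\frac1N\sum_{j=1}^NR^a_j\Big\|_\omega\leq N^{-1/2}\|R^a_1\|.
\]
By (\ref{nbound}) and Lemma~\ref{test} we also have
$\|(n^a(w_j)-m^a)\Omega\|\leq C(\log r)^{-1/2}$. Taking $t=0$ we
obtain
\begin{equation}
\zeta\leq\eta+C(\log r)^{-1/2}+CN^{-1/2}\max_a\|R^a_1\|.\label{zeta}
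\end{equation}
If we choose first $r$ and then $N$ large enough, (\ref{ab}) and
(\ref{zeta}) yield $6\alpha\beta+3\zeta<4\eta$.

It remains to replace $y^a$ by elements of $\cA$. Let $\Sigma$ be the
finite union of the sets $F_j$, $F_j+e_1$ and the supports of the
$h_j$. By Lemma~\ref{order}, $y^a$ lies in both
$\cM_{\Lam\setminus\Sigma}(\omega)$ and
$\cM_{\Lam^c\setminus\Sigma}(\omega)$. By Kaplansky's theorem it can
be approximated strongly by self-adjoint elements of
$\cA_{\Lam\setminus\Sigma}$, which we use in $Y_{j,a}$, and by
self-adjoint elements of $\cA_{\Lam^c\setminus\Sigma}$, which we use
in $Y'_{j,a}$. These commute with $\cA_\Sigma$, so the resulting
observables are self-adjoint and the changes in $\beta$ and $\zeta$
can be made as small as we wish. Hence $B(\omega,\Lam)\leq 4\eta$ for
every $\eta>0$.
\end{proof}

\Note The proof gives no rate of convergence for $\eps_L$. The XY
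model, $\lam=0$, is excluded because (\ref{GD}) then gives no control
of $S^3$.

\begin{thebibliography}{99}

\bibitem{araki} Araki H: Asymptotic ratio set and property
$L'_\lambda$. Publ. Res. Inst. Math. Sci. 6 (1970/71) 443-460.

\bibitem{BU} Bj\"ornberg J E, Ueltschi D: Reflection positivity and
infrared bounds for quantum spin systems. arXiv:2204.12896.

\bibitem{boot} Chadha N, Wang T, Nosov P A, Scheer M G, Khalaf E:
Establishing N\'eel order in the square-lattice antiferromagnetic
Heisenberg model: a bootstrap proof. arXiv:2611.03241.

\bibitem{connes} Connes A: Une classification des facteurs de type
III. Ann. Sci. \'Ecole Norm. Sup. (4) 6 (1973) 133-252.

\bibitem{vDH} van Dam W, Hayden P: Universal entanglement
transformations without communication. Phys. Rev. A 67 (2003) 060302.

\bibitem{DLS} Dyson F J, Lieb E H, Simon B: Phase transitions in
quantum spin systems with isotropic and nonisotropic interactions.
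J. Stat. Phys. 18 (1978) 335-383.

\bibitem{FILS} Fr\"ohlich J, Israel R, Lieb E H, Simon B: Phase
transitions and reflection positivity I. Commun. Math. Phys. 62 (1978)
1-34.

\bibitem{standard} Haagerup U: The standard form of von Neumann
algebras. Math. Scand. 37 (1975) 271-283.

\bibitem{unique} Haagerup U: Connes' bicentralizer problem and
uniqueness of the injective factor of type III$_1$. Acta Math. 158
(1987) 95-148.

\bibitem{JNPW} Jones C, Naaijkens P, Penneys D, Wallick D: Local
topological order and boundary algebras. arXiv:2307.12552.

\bibitem{KLS} Kennedy T, Lieb E H, Shastry B S: Existence of N\'eel
order in some spin-1/2 Heisenberg antiferromagnets. J. Stat. Phys. 53
(1988) 1019-1030.

\bibitem{KMSW} Keyl M, Matsui T, Schlingemann D, Werner R F:
Entanglement, Haag-duality and type properties of infinite quantum
spin chains. Rev. Math. Phys. 18 (2006) 935-970.

\bibitem{KK} Kubo K, Kishi T: Existence of long-range order in the XXZ
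model. Phys. Rev. Lett. 61 (1988) 2585-2587.

\bibitem{long} van Luijk L, Stottmeister A, Werner R F, Wilming H:
Embezzlement of entanglement, quantum fields, and the classification
of von Neumann algebras. arXiv:2401.07299.

\bibitem{crit} van Luijk L, Stottmeister A, Wilming H: Critical
fermions are universal embezzlers. arXiv:2406.11747.

\bibitem{large} van Luijk L, Stottmeister A, Wilming H: The
large-scale structure of entanglement in quantum many-body systems.
arXiv:2503.03833.

\bibitem{matsui} Matsui T: The split property and the symmetry
breaking of the quantum spin chain. Commun. Math. Phys. 218 (2001)
393-416.

\bibitem{MG} Metlitski M A, Grover T: Entanglement entropy of systems
with spontaneously broken continuous symmetry. arXiv:1112.5166.

\bibitem{hub} N\'eel order at strong coupling in the half-filled
Hubbard model. Preprint, arXiv:2612.23527.

\bibitem{ogata} Ogata Y: Type of local von Neumann algebras in abelian
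quantum double models. arXiv:2212.09036.

\bibitem{PS} Pitaevskii L, Stringari S: Uncertainty principle, quantum
fluctuations, and broken symmetries. J. Low Temp. Phys. 85 (1991)
377-388.

\bibitem{powers} Powers R T: Representations of uniformly hyperfinite
algebras and their associated von Neumann rings. Ann. Math. 86 (1967)
138-171.

\bibitem{raggio} Raggio G A: Comparison of Uhlmann's transition
probability with the one induced by the natural positive cone of von
Neumann algebras in standard form. Lett. Math. Phys. 6 (1982) 233-236.

\bibitem{tasaki} Tasaki H: Physics and Mathematics of Quantum
Many-Body Systems. Springer, Cham, 2020.

\end{thebibliography}
\end{document}
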